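\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{thmFO}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathbf I}
\newcommand{\X}{\mathfrak X}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\Sol}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathbf D}
\newcommand{\z}{\mathbf z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
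\newcommand{\Dcr}{D_{\mathrm{cris}}}

\title[Growth of $p$-adic Rankin--Selberg $L$-series]{The exact growth of $p$-adic Rankin--Selberg $L$-series of positive slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fukunaga and Ochiai attached a two-variable $p$-adic $L$-function of growth $(2\alpha,\alpha)$ to a Hida family and an eigenform $f$ of weight $k$ and slope $\alpha$, assuming $k>\lfloor2\alpha\rfloor+\lfloor\alpha\rfloor+2$. We prove a stronger growth estimate for every regular $f$ of non-critical slope, uniformly in a Coleman family through $f$. This estimate and the critical values characterize the function if and only if $k>2\lfloor\alpha\rfloor+2$. When $f$ is $p$-old and $k\geq4$, we prove that $(2\alpha,\alpha)$ is exactly the minimal growth, for every Hida family.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

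\section{Introduction}

Throughout, $p\geq5$ is a prime, $\overline{\Q}$ is embedded in $\mathbb C$ and in $\mathbb C_p$, and $\K$ is a sufficiently large finite extension of $\Q_p$, with ring of integers $\OO$ and uniformizer $\varpi$. The $p$-adic $L$-function of a non-ordinary form is unbounded, and its rate of growth decides whether it is determined by the values it interpolates. In several variables this rate depends on the direction. We study it for the Rankin--Selberg $L$-series of Fukunaga--Ochiai \cite{FO}, whose theorem we recall first.

Put $\Gamma=1+p\Z_p$ and $u=1+p$. Let $\chi$ be the identity character of $\Z_p^\times$, let $\omega$ be the Teichm\"uller character, and put $\langle d\rangle=d\omega(d)^{-1}$. Let $N,N'$ be prime to $p$, with least common multiple $M$. Let $G$ be a primitive Hida family of tame level $N'$ and character $\xi$, with coefficients in a domain $\I$ which is finite and free over $\OO[[\Gamma]]$. Let $f\in S_k(Np^r,\psi)$ be a normalized eigenform which is new away from $p$, where $k\geq2$ and $r\geq1$ is minimal. We write $f^0$ for the associated primitive form and put $\alpha=\ord_p(a_p(f))$. We call $f$ \emph{$p$-old} if $f\neq f^0$. We call it \emph{regular} unless it is $p$-old and the Hecke polynomial of $f^0$ at $p$ has a double root. Regularity is automatic when $\alpha\neq(k-1)/2$.

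Let $\W$ be the space of characters of $\Z_p^\times$ and $\X$ the rigid space attached to $\I$. For $\kappa=(\kappa_1,x)\in\W\times\X$, let $\kappa_2$ be the character of $\Gamma$ below $x$. We call $\kappa$ \emph{arithmetic} if $\kappa_1=\chi^a\phi_1$ and $\kappa_2=\chi^l\phi_2$, with $a\geq0$, $l\geq2$ and $\phi_i$ of finite order. We then put $s=a+l$, and call $\kappa$ \emph{critical} for $f$ if $s<k$. The value to be interpolated at a critical point is
\begin{multline*}
\mathscr I(f,\kappa)={N'}^{l/2}\sqrt{-1}^{\,l}(-1)^a\epsilon'(G_x^0)\,
\tau(\phi_1)\,\tau(\omega^{-l}\xi_{(p)}\phi_1\phi_2)\\
\times E_{p,\phi_1}(s,f,G_x)\,
\frac{\Lambda(s,f,(G_x\otimes\phi_1)^\rho)}{\langle f^0,f^0\rangle}.
\end{multline*}
Here $\epsilon'$ is the prime-to-$p$ part of the root number $\epsilon$, $\tau$ is the Gauss sum, $\xi_{(p)}$ is the $p$-part of $\xi$, and $\rho$ is complex conjugation. The factor $E_{p,\phi_1}$ is Hida's modified Euler factor \cite[Lemma 5.2]{Hi}, and $\Lambda$ is the completed Rankin--Selberg series of the two primitive forms, normalized as in \cite[\S6.1]{FO}.

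We use the three coordinates
\[
X_1=\kappa_1(u)-1,\qquad X_2=\kappa_2(u)-1,\qquad X_3=\kappa_1(u)\kappa_2(u)-1 .
\]
On each component of $\W$, and in a basis of $\I$, an analytic function on $\W\times\X$ is given by power series in $X_1,X_2$. It has \emph{growth} $(h_1,h_2)$ if their Gauss norms at the radii $(p^{-1/p^{m_1}},p^{-1/p^{m_2}})$ are $O(p^{h_1m_1+h_2m_2})$. By \cite[Proposition 4.5, Theorems 4.9 and 4.14]{FO}, these functions are the admissible distributions of that growth. We define \emph{skew growth} by the same condition in the variables $X_1,X_3$. Both notions make sense with coefficients in a Banach space. In one variable we write $|F|_m$ for the Gauss norm at the radius $p^{-1/p^m}$. We say that $F$ has \emph{order} $h$ if $|F|_m\ll p^{hm}$, and \emph{exact order} $h$ if $|F|_m\asymp p^{hm}$.

\begin{thmFO}[{\cite[Theorem 6.13]{FO}}]
If $k>\lfloor2\alpha\rfloor+\lfloor\alpha\rfloor+2$, exactly one function of growth $(2\alpha,\alpha)$ takes the value $\mathscr I(f,\kappa)$ at every critical $\kappa$.
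\end{thmFO}

Three problems are raised in \cite[Remarks 6.15 and 6.16]{FO}: how far the hypothesis on $k$ can be relaxed, what the minimal growth is, and whether the function extends over a Coleman family with the same growth. Our results concern all three. We write the weight in a Coleman family as $\mathbf k=k+(p-1)w$.

\begin{thmA}\label{A}
Let $f$ be regular with $\alpha<k-1$. Let $\{f_w\}$ be the Coleman family with $f_0=f$ over a sufficiently small closed disc $\U$ about $0$. There is a unique analytic function $\mathcal L$ on $\U\times\W\times\X$ such that
\[
\mathcal L(w,\kappa)=C(f_w)\,\mathscr I(f_w,\kappa)
\]
for all integers $w\geq0$ in $\U$ and all $\kappa$ critical for $f_w$. Here $C(f_w)$ is the non-zero constant \eqref{C}. As a function with values in $\OO(\U)$, it has skew growth $(\alpha,\alpha)$, and hence growth $(2\alpha,\alpha)$.
\end{thmA}

We put $L_{(f,G)}=C(f)^{-1}\mathcal L(0,\cdot)$. This is the function of \cite{FO} whenever the latter is defined.

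\begin{thmA}\label{B}
Let $f$ be as in Theorem \ref{A}. Then $L_{(f,G)}$ is the only function of skew growth $(\alpha,\alpha)$ with the values $\mathscr I(f,\kappa)$ at the critical points if and only if $k>2\lfloor\alpha\rfloor+2$.
\end{thmA}

Our main result is the matching lower bound. We call $x\in\X$ \emph{crystalline} if $G_x$ is a $p$-old form of weight $l\geq2$.

\begin{thmA}\label{Cthm}
Let $f$ be regular and $p$-old, with $0<\alpha<k-1$.
\begin{enumerate}
\item For every crystalline $x$, and on every component of $\W$, the function $L_{(f,G)}(\cdot,x)$ is zero or has exact order $2\alpha$.
\item The function $L_{(f,G)}(1,\cdot)$ on $\X$ is zero or has exact order $\alpha$. It is not zero if $k\geq4$.
\item Suppose that $k\geq4$, or more generally that $L_{(f,G)}(1,\cdot)\neq0$. Then $L_{(f,G)}$ has growth $(h_1,h_2)$ if and only if $h_1\geq2\alpha$ and $h_2\geq\alpha$.
\end{enumerate}
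\end{thmA}

\begin{rem}
We describe the relation to earlier work and the limits of our results.
\begin{enumerate}
\item The ordinary case is treated by Hida \cite{Hi}. One-variable functions of small slope were constructed by My \cite{My} and Vienney \cite{Vi}. Three-variable functions of finite slope are due to Urban \cite{Ur}, with the corrigendum in \cite{AI}, to Loeffler--Zerbes \cite{LZ} and to Loeffler \cite{Lo2}. For $p$-old $f$, the function of \cite{Lo2} is already defined over the whole Hida family. What is new in Theorem \ref{A} is therefore the estimate, which is uniform up to the boundary of $\W\times\X$. Its proof refines the congruences of \cite[\S6.2]{FO}.
\item If $G$ has complex multiplication, $X_1$ and $X_3$ correspond to the two primes above $p$. Growth in such variables was introduced by Loeffler \cite{Lo1}.
\item Theorem \ref{Cthm} uses the Beilinson--Flach classes of \cite{KLZ,LZ}. Their comparison for the two $p$-stabilizations of $f^0$, and the resulting decomposition by a matrix of logarithms, are due to B\"uy\"ukboduk--Lei \cite{BL} and B\"uy\"ukboduk--Lei--Loeffler--Venkat \cite{BLLV}. Playing the growth of a determinant against its forced zeros is an idea of Perrin-Riou \cite{PR1,PR2}. We combine these with twists by characters of finite order, and with a three-term relation at the weight one points of $G$.
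\item We do not treat the critical slope $\alpha=k-1$. We prove no lower bound when $p$ divides the level of $f^0$.
\end{enumerate}
\end{rem}

\section{Preparation on growth conditions}

We put $\beta=\lfloor\alpha\rfloor$ and $\ell(X)=\log(1+X)/\log u$. For a function on $\X$, the norm $|\cdot|_m$ is the maximum over its coordinates in a basis of $\I$. Multiplication by a non-zero element of $\I[1/p]$ changes this norm by a factor $\asymp1$, because such an element divides a non-zero element of $\OO[[\Gamma]]$.

\begin{lem}\label{skew}
Skew growth $(\alpha,\alpha)$ implies growth $(2\alpha,\alpha)$.
\end{lem}

\begin{proof}
We have $|X_3|\leq\max(|X_1|,|X_2|)$. Hence the norm at $(m_1,m_2)$ in the variables $X_1,X_2$ is $O(p^{\alpha m_1+\alpha\max(m_1,m_2)})$.
\end{proof}

We regard $(\kappa_1,\kappa_2)$ as the character $(y,z)\mapsto\kappa_1(y)\,(\kappa_1\kappa_2)(z)$ of $\Z_p^\times\times\Gamma$. An arithmetic character then has weight $(a,s)$. Let $\mathbf R=[a_0,a_1]\times[s_0,s_1]$ be a rectangle in $\Z^2$. The locally algebraic characters with weight in $\mathbf R$ span the same space as the functions
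\begin{equation}\label{test}
1_{y_0+p^{m_1}\Z_p}(y)\,1_{z_0+p^{m_3}\Z_p}(z)\,(y-y_0)^i(z-z_0)^jy^{a_0}z^{s_0},
\end{equation}
where $m_1,m_3\geq1$, $0\leq i\leq a_1-a_0$ and $0\leq j\leq s_1-s_0$. A linear map from this space to a Banach space is \emph{admissible} if its value on \eqref{test} is $O(p^{(\alpha-i)m_1+(\alpha-j)m_3})$. We use the following form of the Amice--V\'elu theorem.

\begin{pro}[{\cite[Proposition 2.13, Theorems 4.9 and 4.14]{FO}}]\label{AV}
A function of skew growth $(\alpha,\alpha)$ defines an admissible map on every rectangle. If $a_1-a_0\geq\beta$ and $s_1-s_0\geq\beta$, every admissible map on $\mathbf R$ comes from a unique such function. An admissible map on a horizontal or vertical segment is zero if it vanishes in $\beta+1$ consecutive weights.
\end{pro}

\section{One-variable power series of exact logarithmic order}\label{one}

In this section $f$ is as in Theorem \ref{Cthm}. Let $\lambda_1=a_p(f)$ and $\lambda_2$ be the roots of the Hecke polynomial of $f^0$ at $p$. Their valuations $\alpha_1=\alpha$ and $\alpha_2=k-1-\alpha$ are positive. Let $V$ be the dual of Deligne's representation of $f^0$, restricted to $G_{\Q_p}$. It is absolutely irreducible and crystalline, with Hodge--Tate weights $0$ and $k-1$. We choose a basis $e_1,e_2$ of $\Dcr(V)$ such that $\varphi e_i=\lambda_i^{-1}e_i$ and $e_1+e_2$ spans $\Fil^0$. Put $P=\prod_{j=0}^{k-2}(\ell-j)$. It has exact order $k-1$.

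Let $\R$ be the union of the Robba rings in $X$ over the finite extensions of $\K$. Its bounded elements form a field $\E$, and every element of $\E^\times$ has exact order $0$. A \emph{point of type $(j,m)$} is a point $u^j\zeta-1$ with $\zeta$ of order $p^m$. For $\eta\in\mu_{p^\infty}$ we define the \emph{twist} $F^\eta(X)=F(\eta(1+X)-1)$. For large $m$, twisting preserves $|\cdot|_m$ and permutes the points of type $(j,m)$. An identity between $F$ and $F^\eta$ holds wherever both converge, since that region is connected.

\subsection{Spaces of regulators}

Let $U$ be a crystalline representation of dimension $d$ with Hodge--Tate weights $\geq0$. Assume that $\Dcr(U)$ has a basis of $\varphi$-eigenvectors, with eigenvalues $\nu_i^{-1}$ such that $\ord_p\nu_i>0$. Let $\Sol(U)$ be the set of $F\in\R\otimes\Dcr(U)$ whose $i$-th coordinate has order $\ord_p\nu_i$, and which satisfy
\begin{equation}\label{fil}
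\varphi^{-m-1}F(X)\in\Fil^{-j}\quad\text{at all points $X$ of type $(j,m)$, for $j\geq0$ and $m\gg0$}.
\end{equation}
This is an $\E$-vector space which is stable under twists. For $U=V$, the condition says that $\lambda_1^{m+1}F_1=\lambda_2^{m+1}F_2$ at the points of type $(j,m)$ with $0\leq j\leq k-2$.

Fix a component of $\W$. Perrin-Riou's regulator maps $\HIw(\Q_p,U)$ into $\Sol(U)$, and its image contains $d$ vectors with non-zero determinant \cite{PR1,Be}. Condition \eqref{fil} expresses the fact that it interpolates dual exponentials.

\begin{lem}\label{det}
Put $P_U=\prod_{j\geq0}(\ell-j)^{\operatorname{codim}\Fil^{-j}}$. The determinant of any $d$ elements of $\Sol(U)$ lies in $\E P_U$. The space $\Sol(U)$ has dimension $d$, and a basis of it has non-zero determinant.
\end{lem}

\begin{proof}
By \eqref{fil} the determinant is divisible by $P_U$. It has order $\sum\ord_p\nu_i$. This is the sum of the Hodge--Tate weights, which is the exact order of $P_U$. So the quotient is bounded. By Cramer's rule, $d$ regulators with non-zero determinant form a basis.
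\end{proof}

\begin{lem}\label{ranktwo}
If $F\in\Sol(V)$ is non-zero, then $F_1$ has exact order $\alpha$.
\end{lem}

\begin{proof}
A non-zero multiple of $P$ cannot have order $\alpha_i<k-1$. Hence $F_1\neq0$ and $F_2\neq0$. If $\det(F,F^\eta)\neq0$ for some $\eta$, Lemma \ref{det} gives $p^{(k-1)m}\ll|F_1|_m\,p^{\alpha_2m}$, which is the assertion.

Otherwise $F_1/F_2$ is invariant under twists. For each $j\in[0,k-2]$ it takes a single value at all points of type $(j,m)$ with $m\gg0$. Unless this value is $(\lambda_2/\lambda_1)^{m+1}$, the function $F_1$ vanishes at all points of type $(j,m)$. Since $P\nmid F_1$, the number $\lambda_2/\lambda_1$ is a root of unity, and so $\alpha=(k-1)/2$. Since $\lambda_1\neq\lambda_2$, the vanishing occurs, for each $j$, for at least one of any two consecutive large $m$. In Jensen's formula for $\log_p|F_1|_m$, the points of type $(j,m')$ with $m'\leq m$ contribute $1-(p-1)p^{m'-1-m}$ in total. Therefore $|F_1|_m\gg p^{(k-1)m/2}$.
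\end{proof}

For an integer $b\geq1$, let $\Sol^{(b)}$ be the space of the vectors $F(u^{-b}(1+X)-1)$ with $F\in\Sol(V)$. By Lemma \ref{det}, $\Sol(V)\otimes_\E\Sol^{(b)}$ embeds in the $2\times2$ matrices over $\R$.

\begin{pro}\label{product}
If $F\in\Sol(V)\otimes_\E\Sol^{(b)}$ is non-zero, then $F_{11}$ has exact order $2\alpha$.
\end{pro}

\begin{proof}
Fix an infinite set of integers $m$. Let $\Sol'$ be the space of those $F$ for which $p^{-2\alpha m}|F_{11}|_m\to0$ along this set. It is stable under twists, and we must show that it is zero.

The Gauss norms extend multiplicatively to $\R[\sqrt X]$, with $|A+B\sqrt X|_m=\max(|A|_m,|B\sqrt X|_m)$. By Lemma \ref{ranktwo}, $\Sol'\otimes\E(\sqrt X)$ therefore contains no non-zero pure tensor. Every element of $\E^\times$ has the form $cX^i(1+\delta)$ with $|\delta|<1$ near the boundary, so it is a square in $\E(\sqrt X)$. Thus every binary quadratic form over $\E$ is isotropic over $\E(\sqrt X)$. Applying this to the determinant gives $\dim\Sol'\leq1$.

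Suppose that $\Sol'=\E F$ with $F\neq0$. Since $F$ is not a pure tensor, $\det F$ lies in $\E^\times\prod_{j=0}^{k-2}(\ell-j)(\ell-j-b)$. Its zeros of type $(0,m)$, $m\gg0$, are simple, so $F$ does not vanish at these points. As $F^\eta\in\E F$ for every $\eta$, the values of $F$ at these points are all proportional. But the two rows satisfy $\lambda_1^{m+1}F_{1\bullet}=\lambda_2^{m+1}F_{2\bullet}$ there. Two consecutive values of $m$ give a contradiction.
\end{proof}

\subsection{A three-term relation}

We identify $\OO[[\Gamma]]$ with $\OO[[X]]$. A point of $\X$ has the type of the point below it.

\begin{pro}\label{residue}
Let $A_1\neq0$ and $A_2$ be analytic functions on $\X$ of orders $\alpha_1$ and $\alpha_2$. Let $B\in\I[1/p]$, let $\nu\in\I^\times$ be non-constant, and put $c=\lambda_1\nu/p$. Assume that at the points of type $(j,m)$ with $m\gg0$ we have
\[
A_2-(\lambda_1/\lambda_2)^{m+1}A_1=
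\begin{cases}c^mB&\text{if } j=0,\\ 0&\text{if } 1\leq j\leq k-2.\end{cases}
\]
Then $A_1$ has exact order $\alpha$.
\end{pro}

\begin{proof}
The space $\X$ is \'etale over the disc outside a finite set. So there is an $m_0$ such that, for $m>m_0$, the relation holds for each coordinate in a basis of $\I$. If $B=0$, Lemma \ref{ranktwo} applies to the coordinates.

Let $B\neq0$. Then $B'=(1-c)B\neq0$, and after scaling we may assume $B'\in\I\smallsetminus\varpi\I$. Let $i_0$ be maximal with $B'\in(\varpi,X^{i_0})\I$. Let $n$ be large; implied constants will not depend on $n$. Since $\nu$ is a unit, there is a coordinate $\pr\colon\I\to\OO[[X]]$ for which $\pr(\nu^nB')$ is congruent modulo $\varpi$ to $X^{i_0}$ times a unit. Put
\[
g=\big((1+X)^{p^{n-1}}-1\big)X^{p^n-p^{n-1}-1-i_0},\qquad\text{so that}\quad |g|_m\leq p^{-p^{n-m}/2}.
\]
Let $\res_m(A)$ be the residue of $g\pr(A)P^{-1}\,dX/(1+X)$ along the circle of radius $p^{-1/p^m}$. Then $|\res_m(A)|\ll|g|_m|A|_m\,p^{-(k-1)m}$. In particular $\res_m(A_2)\to0$ as $m\to\infty$. The poles between the circles $m-1$ and $m$ are simple and lie at the points of type $(j,m)$. The residue theorem gives
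\begin{multline}\label{resthm}
(\res_m-\res_{m-1})(A_2)-(\lambda_1/\lambda_2)^{m+1}(\res_m-\res_{m-1})(A_1)\\
=C_0\sum_{\zeta\text{ of order }p^m}\big(g\pr(c^mB)\big)(\zeta-1),
\end{multline}
where $C_0\neq0$ depends only on $k$ and $p$.

Put $\Sigma_m(h)=p^{-m}\sum_{\zeta^{p^m}=1}h(\zeta-1)$. This is the coefficient of the identity in the image of $h$ in $\OO[\Gamma/\Gamma^{p^m}]$, so $\Sigma_m$ maps $\OO[[X]]$ to $\OO$. It kills the multiples of $g$ when $m<n$. By Abel summation, the sum over $m>m_0$ of the right-hand sides of \eqref{resthm} is
\[
C_0\sum_{m\geq n}\lambda_1^m\,\Sigma_m\big(g\pr(\nu^mB')\big).
\]
Modulo $\varpi$, the element $g\pr(\nu^nB')$ is a unit times $X^{p^n-1}$, and $X^{p^n-1}\equiv\sum_{i<p^n}(1+X)^i$. So $\Sigma_n$ takes a unit value on it. The whole sum therefore has absolute value $|C_0|p^{-\alpha n}$.

Put $\theta_m=p^{-\alpha m}|A_1|_m$, a bounded sequence. Summing the left-hand sides of \eqref{resthm}, we find
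\[
1\ll p^{\alpha n}|g|_{m_0}+\sup_{m\geq m_0}\theta_m\,p^{\alpha(n-m)-p^{n-m}/2}.
\]
The first term tends to $0$ with $n$, and the factor after $\theta_m$ tends to $0$ as $|n-m|\to\infty$. So there is a constant $C_1$ such that, for every large $n$, we have $\theta_m\gg1$ for some $m$ with $|m-n|\leq C_1$. Since $|A_1|_m$ increases with $m$, it follows that $\theta_{n+C_1}\gg1$.
\end{proof}

\section{Proof of the main results on existence and uniqueness}\label{exist}

In this section $f$ is regular and $\alpha<k-1$.

\subsection{Families of classical forms}

Let $E=E_{p-1}$ be the normalized Eisenstein series of level one. For small $v\geq0$, let $Z_v$ be the component of the locus $|E|\geq p^{-v}$ in $X_1(Mp^r)$ which contains $\infty$. Let $M_k^\dagger(v)$ be the Banach space of forms of weight $k$ and character $\psi$ on $Z_v$. Let $\U$ be the disc $|w|\leq p^{-e}$ with $e\geq1$. We regard $\mathcal M=\OO(\U)\widehat\otimes M_k^\dagger(v)$ as a space of $q$-series by $h\mapsto E^wh$. It is Coleman's module of families of weight $\mathbf k$.

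Let $\Pi_f$ be the linear form $l_{f,M}$ of \cite[\S6.1]{FO}. At level $Mp^r$ it is a trace to level $Np^r$, followed by the Hecke-equivariant projection sending $f$ to $1$. It is extended to nearly holomorphic forms by holomorphic projection, and to higher $p$-power level by $\Pi_f\circ T_p=a_p(f)\Pi_f$.

\begin{pro}[Coleman]\label{coleman}
For $v>0$ small and $e$ large, there is a family $F=\{f_w\}$ of slope $\alpha$ over $\U$ with $f_0=f$. For integers $w\geq0$ in $\U$, the form $f_w$ is classical, regular and new away from $p$. There is a bounded $\OO(\U)$-linear form $\Pi_F$ on $\mathcal M$ with $\Pi_F\circ T_p=a_p(F)\Pi_F$, which specializes at these $w$ to $\Pi_{f_w}$ on classical forms.
\end{pro}

\begin{proof}
We recall the argument; compare \cite[\S4]{Lo2}. At tame level $N$, the part of slope $\leq\alpha$ is finite and free over a small disc \cite{Co2}. Its fibres at the integers $w\geq0$ are classical, because $\alpha<k-1$ \cite{Co1}. The generalized eigenspace of $f$ in the fibre at $0$ is a line. After shrinking $\U$, it lifts to a Hecke-stable direct summand of rank one, which gives $F$. We compose the projection to this summand with the trace.
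\end{proof}

The next lemma passes from bounds on $q$-expansions to bounds in $\mathcal M$. Its proof is a $p$-adic form of the classical Bernstein--Walsh argument.

\begin{lem}\label{BW}
The following holds for all small $v>0$. Let $\Theta$ be a $q$-series whose coefficients lie in $\K\langle w\rangle$ and are bounded by $\|\Theta\|$. Assume that $\Theta(w)\in M_{\mathbf k}(Mp^r,\psi)$ for all integers $w\geq w_0\geq0$. Then $\Theta\in\mathcal M$ and $\|\Theta\|_{\mathcal M}\leq C_{w_0}\|\Theta\|$, with $C_{w_0}$ independent of $\Theta$.
\end{lem}

\begin{proof}
The polynomials $b_i(w)=\prod_{j<i}(w-w_0-j)$ form an orthonormal basis of $\K\langle w\rangle$. Since $E\equiv1\bmod p$, we have $E^{-w}\Theta=\sum_ih_ib_i(w)$ coefficientwise, with $q$-series $h_i$ bounded by $\|\Theta\|$. The series $h_i$ is a linear combination of the values at $w_0,\dots,w_0+i$. Hence $E^{w_0+i}h_i$ is classical. Thus $\theta_i=h_i^{p-1}/E^k$ is a rational function on $X_1(Mp^r)$, with poles only at the zeros of $E$. Its degree is at most $\delta(k+(p-1)(w_0+i))$, where $\delta$ is the number of these zeros. The reduction of $Z_0$ is irreducible, so $|\theta_i|\leq\|\Theta\|^{p-1}$ on $Z_0$ by the $q$-expansion principle.

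Fix a small $\epsilon_0>0$ with $\epsilon_0\delta<1/p$. Over a finite extension of $\K$, we obtain a strict neighbourhood of $Z_0$ by attaching finitely many annuli $1<|T|\leq p^{\epsilon_0}$, on which $E$ has no zero. It contains $Z_v$ for small $v$. On each annulus, the logarithm of the Gauss norm of $\theta_i$ is a piecewise linear function of $\log|T|$. Its slopes are at most $\deg\theta_i$, because a slope $n>0$ produces $n$ solutions of some equation $\theta_i=\text{constant}$. It follows that the norm of $h_i$ in $M_k^\dagger(v)$ is at most $C_{w_0}p^{\epsilon_0\delta i}\|\Theta\|$. On $\U$ we have $|b_i|\leq p^{-\lfloor i/p\rfloor}$. So $\sum h_ib_i$ converges in $\OO(\U)\widehat\otimes M_k^\dagger(v)$, with the asserted bound.
\end{proof}

\subsection{The Rankin--Selberg periods}

Let $\kappa$ be critical for $f$. Put $b=k-1-s$, $Y=-1/(4\pi\operatorname{Im}z)$ and $G'=G(q^{M/N'})$. Regard $\psi\xi^{-1}$ as a character modulo $Mp^r$, and define
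\[
E_\kappa=\sum_{\substack{d,d'\geq1\\ p\nmid dd'}}\psi\xi^{-1}(d)\,d^{k-1}\,
\frac{\kappa_1(d'/d)}{\kappa_2(\langle d\rangle)}
\sum_{t\geq0}t!\binom at\binom bt\Big(\frac Y{dd'}\Big)^tq^{dd'} .
\]
This is the Maass--Shimura derivative of order $\min(a,b)$ of an Eisenstein series of weight $|a-b|+1$. It is the twist by $\phi_1$ of the form $H_\kappa$ of \cite[Lemma 6.12]{FO}. Since $\phi_1(n_1)=\phi_1(-n_2)$ when $n_1+n_2$ is highly divisible by $p$, we have
\[
T_p^m\big((G'_x\otimes\phi_1)H_\kappa\big)=\phi_1(-1)\,T_p^m(G'_xE_\kappa)\qquad(m\gg0).
\]
Hida's evaluation of the Rankin--Selberg integral \cite[Theorem 6.6 and Lemma 5.2]{Hi} now gives
\begin{gather}
\Pi_f(G'_xE_\kappa)=\kappa_1(-M)\,C(f)\,\mathscr I(f,\kappa),\label{period}\\
C(f)=a_p(f)^r(Np^r)^{1-k/2}\,2^{-k-1}\sqrt{-1}^{\,k}\,
\frac{\langle f^0,f^0\rangle}{\big\langle f^\rho|_k\left(\begin{smallmatrix}0&-1\\Np^r&0\end{smallmatrix}\right),f\big\rangle}.\label{C}
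\end{gather}
This evaluation is written out in the proof of \cite[Theorem 6.13]{FO}. It rests on \cite[Lemmas 6.5--6.8]{FO}, which impose no bound on the slope.

We need to know the level of $G'_xE_\kappa$. Suppose that $\phi_1$ is trivial on $1+p^{m_1}\Z_p$ and that $\phi_1\phi_2$ is trivial on $1+p^{m_3}\Z_p$, where $m_1,m_3\geq1$. In $E_\kappa$, the character of $d'$ has modulus $p^{m_1}$, and the character of $d$ has modulus $Mp^{\max(m_3,r)}$. The level of an Eisenstein series divides the product of its two moduli. The level of $G'_x$ divides $Mp^{\max(m_1,m_3)}$, and $G'_xE_\kappa$ has character $\psi$. Therefore
\begin{equation}\label{level}
T_p^{m_1+m_3}(G'_xE_\kappa)\quad\text{has level }Mp^r .
\end{equation}

\subsection{Proof of Theorem \ref{A}}

The coordinates of $G$ in a basis of $\I$ are $\OO[[\Gamma]]$-adic cusp forms \cite[\S6.1]{FO}, and the left-hand side of \eqref{period} is linear in $G$. To interpolate it, we may thus assume that $G'=\sum\nu_nq^n$, where the $\nu_n$ are $\OO$-valued measures on $\Gamma$.

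\subsubsection*{Construction of the distribution}
Put $\vartheta_y=y\,\partial/\partial y$ and $\vartheta_z=z\,\partial/\partial z$. For $h(y,z)$ in the span of the arithmetic characters, define
\begin{multline*}
\Phi(h)=\sum_{n\geq1}q^n\sum_{\substack{n_1+dd'=n\\ p\nmid dd'}}\psi\xi^{-1}(d)\,d^{\mathbf k-1}
\sum_{t\geq0}\binom{\mathbf k-2}{t}^{-1}\Big(\frac{-n}{dd'}\Big)^t\\
\times\int_\Gamma\bigg[\binom{\vartheta_y}{t}\binom{\mathbf k-1-\vartheta_z}{t}h\bigg]
\Big(\frac{d'}{\omega(d)\sigma},\frac{\sigma}{\langle d\rangle}\Big)\,d\nu_{n_1}(\sigma).
\end{multline*}
Holomorphic projection in weight $k$ sends $t!\,Y^tq^n$ to $\binom{k-2}t^{-1}(-n)^tq^n$. So if $\kappa$ is arithmetic and $w\geq0$ is an integer with $\mathbf k>s$, the value of $\Phi(\kappa)$ at $w$ is the holomorphic projection of $G'_xE_\kappa$ in weight $\mathbf k$.

Let $\mathbf R=[a_0,a_1]\times[s_0,s_1]$ be a rectangle in the cone $a\geq0$, $s\geq a+2$, and let $h$ be the function \eqref{test}. Only the terms with $t\leq a_1$ occur in $\Phi(h)$. Put
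\[
D_{\mathbf R}=\prod_{i=2}^{a_1+1}(\mathbf k-i),\qquad \Theta=D_{\mathbf R}\,T_p^{m_1+m_3}\Phi(h).
\]
The function in square brackets is $O(p^{(t-i)m_1+(t-j)m_3})$, uniformly for $|w|\leq1$. The integers $n$ which contribute to $\Theta$ satisfy $|n|^t\leq p^{-t(m_1+m_3)}$. Therefore
\begin{equation}\label{cong}
\|\Theta\|\ll p^{-im_1-jm_3},
\end{equation}
with a constant depending only on $\mathbf R$. By \eqref{level}, $\Theta(w)$ is classical of level $Mp^r$ for all integers $w\geq0$ with $\mathbf k>s_1$. By Lemma \ref{BW}, $\Theta$ lies in $\mathcal M$ and \eqref{cong} holds for its norm there. We may therefore define
\[
\mu(h)=D_{\mathbf R}^{-1}\,a_p(F)^{-m}\,\Pi_F\big(D_{\mathbf R}T_p^m\Phi(h)\big)\qquad(m\geq m_1+m_3).
\]
This is independent of $m$ and $\mathbf R$, and linear in $h$. Since $|a_p(F)|=p^{-\alpha}$ on $\U$, the estimate \eqref{cong} shows that $D_{\mathbf R}\mu$ is admissible on $\mathbf R$.

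Let $\kappa$ be critical for $f_w$, and take $\mathbf R=\{(a,s)\}$. Then $a\leq\mathbf k-3$, so $D_{\mathbf R}$ does not vanish at $w$. Hence
\begin{equation}\label{interp}
\mu(\kappa)(w)=\Pi_{f_w}(G'_xE_\kappa).
\end{equation}

\subsubsection*{Verification of the interpolation formula}
Let $\mathbf R_0=[0,\beta]\times[\beta+2,2\beta+2]$. Its points need not be critical for $f$. Since $\beta\leq k-2$, the polynomial $D_{\mathbf R_0}$ does not vanish at $w=0$, and we shrink $\U$ so that it is a unit. By Proposition \ref{AV}, there is a function $\mu'$ of skew growth $(\alpha,\alpha)$, with values in $\OO(\U)$, which agrees with $\mu$ on $\mathbf R_0$.

The map $D_{\mathbf R}(\mu-\mu')$ is admissible on every rectangle in the cone. We apply the last assertion of Proposition \ref{AV} twice. The segments $\{a\}\times[a+2,s_1]$, with $a\leq\beta$ and $s_1$ large, show that $\mu=\mu'$ in all weights with $a\leq\beta$. The segments $[0,a]\times\{s\}$ then show that $\mu=\mu'$ in the whole cone.

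By \eqref{period} and \eqref{interp}, the function $\mathcal L=\kappa_1(-M)^{-1}\mu'$ has the required values. It has skew growth $(\alpha,\alpha)$, and growth $(2\alpha,\alpha)$ by Lemma \ref{skew}. Each arithmetic $\kappa$ is critical for all but finitely many $f_w$, so the interpolation formula determines $\mathcal L(\cdot,\kappa)$. The arithmetic points are Zariski dense, so it determines $\mathcal L$. \qed

\subsection{Proof of Theorem \ref{B}}

If $k>2\beta+2$, all weights in $\mathbf R_0$ are critical for $f$. Let $L$ be the difference of two interpolating functions. After multiplying $L$ by the discriminant of $\I$, its coordinates vanish at all characters with weight in $\mathbf R_0$. So $L=0$ by Proposition \ref{AV}.

If $k\leq2\beta+2$, a critical point satisfies $a+(k-1-s)\leq k-3<2\beta$. So the non-zero function
\[
\prod_{i=0}^{\beta-1}\big(\ell(X_1)-i\big)\big(\ell(X_3)-(k-1-i)\big)
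\]
vanishes at every critical point. It has skew growth $(\beta,\beta)$, and it may be added to $L_{(f,G)}$. \qed

\section{Proof of the main result on the minimal growth}

We return to the assumptions and notation of \S\ref{one}. Let $f^{(i)}$ be the $p$-stabilization of $f^0$ with $T_p$-eigenvalue $\lambda_i$, so that $f^{(1)}=f$. Theorem \ref{A} applies to both forms, and we put $L_i=L_{(f^{(i)},G)}$.

\subsection{Review of Beilinson--Flach classes}

We write $\D(U)$ for the $(\varphi,\Gamma)$-module of $U$ over the Robba ring in the variable $\pi$. Let $t=\log(1+\pi)$, let $\boldsymbol\psi$ be the left inverse of $\varphi$, and let $\gamma$ generate $\Z_p^\times$ topologically. We identify $\OO(\W)\otimes\HIw(\Q_p,U)$ with $\D(U)^{\boldsymbol\psi=1}$ \cite{KPX}.

A series $g$ without polar part is the Amice transform of a distribution on $\Z_p$. We write $\widehat g(\kappa_1)$ for the integral of $\kappa_1$ over $\Z_p^\times$ against it. If $\boldsymbol\psi g=\nu^{-1}g$ with $\ord_p\nu>0$, then $g$ has no polar part. For $U$ as in \S\ref{one}, the regulator is the map $g\mapsto\widehat g$ applied to the coordinates in a basis of $\Dcr(U)$.

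Let $G^c$ be the primitive family attached to the twist of $G$ by the inverse of the prime-to-$p$ part of $\xi$. At a crystalline point, its primitive form is $(G_x^0)^\rho$. Let $W$ be the dual of its Galois representation, restricted to $G_{\Q_p}$. We disregard a finite subset of $\X$, which can be chosen to avoid any given crystalline point. Then there is an exact sequence $0\to W^+\to W\to W^-\to0$. The modules $\D(W^\pm)$ have bases $e^\pm$, defined over $\Frac\I$, with
\[
\varphi e^\pm=\nu_\pm^{-1}e^\pm,\qquad\gamma e^-=e^-,\qquad\gamma e^+=\varrho(\gamma)e^+ .
\]
Here $\nu_-=a_p(G^c)$ and $\nu_+=a_p(G)^{-1}$ are non-constant units of $\I$. The character $\varrho\colon\Z_p^\times\to\I^\times$ specializes to $\chi^{l-1}$ at the crystalline points of weight $l$. Put $\I_\infty=\Frac\I\otimes_\I\I[[\Z_p^\times]]$.

\begin{pro}\label{BF}
There are classes
\[
\z_i=e_1\otimes\z_{i1}+e_2\otimes\z_{i2}\in\D(V\otimes W_x)^{\boldsymbol\psi=1}\qquad(i=1,2),
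\]
analytic in $x$, with the following properties.
\begin{enumerate}
\item[(a)] If $x$ is crystalline, $\z_i$ is a combination of elements of $\HIw(\Q_p,V\otimes W_x)$ with coefficients of order $\alpha_i$.
\item[(b)] If $0\leq j\leq k-2$ and $\phi$ has conductor $p^m>1$, then $\lambda_1^m\z_1-\lambda_2^m\z_2$ specializes to zero at $\chi^j\phi$.
\item[(c)] We have $\z_{ii}=g_ie^+$, and $\widehat g_i=\mathfrak b_iL_i$ with $\mathfrak b_i\in\I_\infty$. The function $\mathfrak b_i(1,\cdot)$ is non-zero. So is $\mathfrak b_i(\cdot,x)$ on each component of $\W$, for crystalline $x$.
\item[(d)] The image of $\z_{21}$ in $\D(W_x^-)$ is $g^-e^-$, where $\widehat{g^-}=PH$ with $H\in\I_\infty$.
\end{enumerate}
\end{pro}

\begin{proof}
We take the localizations at $p$ of the Beilinson--Flach classes of $(f^{(i)},G^c)$ from \cite[Theorem 5.4.2]{LZ}. They exist over the whole Hida family by the proof of \cite[Theorem 6.1]{Lo2}. Property (a) is part of their construction, by \cite[Proposition 2.4.5]{LZ}.

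At crystalline points of weight $l\geq k$, property (b) is the comparison of the two stabilizations. Both classes are then the same multiple of the class of the unstabilized forms. See \cite[Proposition 3.3]{BL} and \cite[Lemma 3.4.3]{BLLV}, where the type of the second form plays no role in the argument. Since $V$ is irreducible and $W_x$ is reducible, $H^0$ and $H^2$ of every twist of $V\otimes W_x$ vanish. So the groups $H^1$ form a vector bundle in $x$, and (b) extends to all $x$.

The vanishing of $\z_{ii}$ in $\D(W^-)$ is \cite[Theorem 7.1.2]{LZ}. The explicit reciprocity law \cite[Theorem 7.1.5]{LZ}, \cite[Theorem 6.1]{Lo2} identifies $\widehat g_i$ with the specialization at $w=0$ of a three-variable function $L_p^{\mathrm{geom}}$. This holds up to a sign, an element of $(\Frac\I)^\times$, and a smoothing factor. The latter has the form $c^2-c'\kappa_1(c)^2\varrho(c)$, with $c>1$ an auxiliary integer and $c'\neq0$ a constant.

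The values of $L_p^{\mathrm{geom}}$ at the critical points $(w,\chi^a,x)$ with $x$ crystalline are given by \cite[Theorem 6.3 and Proposition 2.10]{Lo2}. Evaluating \eqref{C} by \cite[Lemma 6.6]{FO}, we find at these points
\[
\mathcal L=(-1)^{\mathbf k+s}\,\frac{{N'}^{l/2}\,\epsilon(G_x^0)}{N^{\mathbf k/2-1}\,\epsilon(f_w^0)}\;L_p^{\mathrm{geom}} .
\]
The numerator and the denominator are Atkin--Lehner pseudo-eigenvalues. They are interpolated by an element of $(\Frac\I)^\times$ and by a unit of $\OO(\U)$ (\cite[\S10]{KLZ}, \cite[Theorem 6.1]{Lo2}). These points are Zariski dense, which proves (c).

Finally we apply the reciprocity law with the two families interchanged, as in \cite[Theorem 3.6.5]{BLLV}. It gives $\widehat{g^-}=PH$, where $H$ is the geometric $L$-function dominated by $G^c$, up to factors of the same kind. By \cite[Theorem 9.3.2]{LZ}, that function interpolates the crystalline critical values with $l>k$. It is therefore Hida's $p$-adic $L$-function, which lies in $\I_\infty$ because $G^c$ is ordinary \cite{Hi,HL}.
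\end{proof}

\subsection{The cyclotomic direction}

\begin{proof}[Proof of Theorem \ref{Cthm} (1)]
Let $x$ be crystalline of weight $l$, put $U=V\otimes W_x$, and fix a component of $\W$. The space $\Dcr(W_x)$ has a basis of $\varphi$-eigenvectors $d^+=t^{1-l}e^+$ and $d^-$. Their eigenvalues are the inverses of $\nu'_+=p^{l-1}\nu_+$ and $\nu'_-=\nu_-$. Write the regulator of $\z_i$ as
\[
R_i=\sum_{i',\pm}R^\pm_{ii'}\,e_{i'}\otimes d^\pm .
\]
Since $U$ has no subquotient of dimension one, $\HIw(\Q_p,U)$ is free. Expand $\z_1$ and $\z_2$ in a basis of it. By (a) and (b), each pair of corresponding coefficients lies in $\Sol(V)$. Hence
\[
R=(R_1,R_2)\in\Sol(V)\otimes_\E\Sol(U).
\]

Put $Q=\prod_{j=0}^{l-2}(\ell-j)$. Taking the $d^-$-part maps $\Sol(U)$ to $\Sol(V\otimes W_x^-)=\Sol(V)$, with kernel $\Sol(V\otimes W_x^+)=Q\,\Sol^{(l-1)}$. By (c) we have $R^-_{11}=R^-_{22}=0$ and $R^+_{11}=Q\cdot\widehat g_1(\chi^{1-l}\,\cdot)$. So we must show that $R^+_{11}$, if non-zero, has exact order $2\alpha+l-1$.

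Suppose instead that $R^+_{11}\neq0$ and that $p^{-(2\alpha+l-1)m}|R^+_{11}|_m\to0$ along an infinite set of $m$. Call an element of $\Sol(V)\otimes\Sol(U)$ \emph{small} if the same limit is zero for it. By Proposition \ref{product},
\begin{equation}\label{small}
\text{a small element with zero $d^-$-part is zero.}
\end{equation}
Thus $R^-\neq0$. Also $W_x$ is non-split, for otherwise \eqref{small} would apply to the $d^+$-part of $R$.

By \eqref{fil}, the functions $R^-_{12}$ and $R^-_{21}$ are divisible by $P$. They have order $k-1$, so $R^-_{12}=c_1P$ and $R^-_{21}=c_2P$ with $c_i\in\E$. Take $F\neq0$ in $\Sol(V)$. By Lemma \ref{det}, the vector
\[
(F_2R^-_1-F_1R^-_2)/P=(-c_2F_1,\,c_1F_2)
\]
lies in $\Sol(V)$. Adding $c_2F$ and using Lemma \ref{ranktwo}, we get $c_2=-c_1\neq0$. So the $d^-$-part of $R/c_1$ is invariant under twists. Applying \eqref{small} to $(R/c_1)^\eta-R/c_1$, we see that $R/c_1$ itself is invariant.

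Take $j=k+l-3$. Then $R/c_1$ has a single value $(r^\pm_{ii'})$ at all points of type $(j,m)$ with $m\gg0$. Since $j\geq k-1$, we have $r^-_{12}=-r^-_{21}\neq0$. The space $\Fil^{-j}\Dcr(U)$ is the kernel of $\omega_V\otimes\omega_W$, where $\omega_V$ and $\omega_W$ are linear forms with kernel $\Fil^0$. We have $\omega_V(e_{i'})\neq0$, and $\omega_W(d^-)\neq0$ because $W_x$ is non-split. Condition \eqref{fil} for $R_i$ reads
\[
\sum_{i',\pm}(\lambda_{i'}\nu'_\pm)^{m+1}\,\omega_V(e_{i'})\,\omega_W(d^\pm)\,r^\pm_{ii'}=0\qquad(m\gg0).
\]
Choose $i$ with $\alpha_i$ maximal, and let $i'$ be the other index. The term $(i,-)$ is zero and the term $(i',-)$ is not. The number $\lambda_{i'}\nu'_-$ has smaller valuation than $\lambda_1\nu'_+$ and $\lambda_2\nu'_+$. So the term $(i',-)$ dominates for large $m$, which is a contradiction.
\end{proof}

\subsection{The weight direction}

Let $\zeta_n$ be a compatible system of primitive $p^n$-th roots of unity and put $K_n=\Q_p(\zeta_n)$. For $\phi$ of conductor $p^m>1$ with values in a field $\K'$, we now view $\tau(\phi)=\sum_b\phi(b)\otimes\zeta_m^b$ in $\K'\otimes_{\Q_p}K_n$. Let $g$ be a series without polar part such that $\boldsymbol\psi g=\nu^{-1}g$ with $\nu\neq1$. The definition of $\boldsymbol\psi$ gives, for large $n$,
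\begin{equation}\label{trace}
\frac{\nu^n}{p^n}\sum_{b\in(\Z/p^n)^\times}\phi(b)^{-1}g(\zeta_n^b-1)=
\begin{cases}
(\nu/p)^m\,\tau(\phi^{-1})\,\widehat g(\phi)&\text{if }\phi\neq1,\\[3pt]
\dfrac{1-\nu/p}{1-\nu^{-1}}\,\widehat g(1)&\text{if }\phi=1 .
\end{cases}
\end{equation}
We put
\[
A_i=\frac{1-\lambda_i\nu_+/p}{1-(\lambda_i\nu_+)^{-1}}\;\widehat g_i(1).
\]
By (c), this is the product of $L_i(1,\cdot)$ and an element of $(\Frac\I)^\times$.

\begin{pro}\label{threeterm}
There is $B\in\Frac\I$ with the following property. Let $x\in\X$ satisfy $\varrho_x=\chi^j\varepsilon$, where $0\leq j\leq k-2$ and $\varepsilon$ has sufficiently large conductor $p^m$. Then, at $x$,
\[
\lambda_1^mA_1-\lambda_2^mA_2=
\begin{cases}(\lambda_1\lambda_2\nu_+/p)^mB&\text{if } j=0,\\ 0&\text{if } j\geq1.\end{cases}
\]
\end{pro}

The points with $j\geq1$ are critical. Those with $j=0$ have weight one, and $G_x$ need not be classical there.

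\begin{proof}
We first describe the extension $W$. Its class lies in $H^1(\Q_p,\delta)\otimes\Frac\I$, where $\delta=W^+\otimes(W^-)^{-1}$. Since $\nu_+\neq\nu_-$, the module $H^2_{\mathrm{Iw}}(\Q_p,\delta)$ is $\I$-torsion, so the class lifts to $\HIw(\Q_p,\delta)\otimes\Frac\I$. The module $\HIw(\Q_p,\delta)$ consists of the series in $\pi^{-1}\I[[\pi]]$ on which $\boldsymbol\psi$ acts by $\nu_-/\nu_+$ \cite[\S8.2]{KLZ}. These have no pole, because $\boldsymbol\psi$ preserves the residue. We obtain a series $\varkappa\in\Frac\I\otimes\I[[\pi]]$ with $\boldsymbol\psi\varkappa=(\nu_-/\nu_+)\varkappa$. By the description of extensions through the Herr complex, for all but finitely many $x$ there is a lift $\tilde e\in\D(W_x)$ of $e^-$ with
\begin{equation}\label{ext}
(\gamma-1)\tilde e=\varkappa\,e^+ .
\end{equation}

Now fix $x$ as in the statement, with residue field $\K'$, and take $n$ large. Let $\iota_n$ be the localization map to $\D^+_{\mathrm{dif},n}(W_x)$, and let $\mathcal D$ be the quotient of this module by $t^{k-1}$. It is an extension of $\mathcal D^-$ by $\mathcal D^+$, where
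\[
\mathcal D^\pm=(\K'\otimes K_n)[t]/(t^{k-1})\cdot e^\pm,\qquad
\iota_n(ge^\pm)=\nu_\pm^n\,g(\zeta_ne^{t/p^n}-1)\,e^\pm .
\]
The module $\D^+_{\mathrm{dif},n}(V)$ is generated by $e_1+e_2$ and $t^{k-1}e_1$. So for $\z=e_1\otimes\z'+e_2\otimes\z''$ in $\D(V\otimes W_x)$, the elements $\lambda_1^n\iota_n(\z')$ and $\lambda_2^n\iota_n(\z'')$ have the same image in $\mathcal D$. We denote it by $S(\z)$.

Define $T\colon\mathcal D^+\to\K'$ by $T(ge^+)=p^{-n}\operatorname{Tr}_{K_n/\Q_p}(g|_{t=0})$. It satisfies $T\circ\gamma=\varrho(\gamma)T$. By (c) and \eqref{trace}, we have $S(\z_i)\in\mathcal D^+$ and $T(S(\z_i))=A_i$.

By (b), there is $\z_0\in\D(V\otimes W_x)^{\boldsymbol\psi=1}$ with
\begin{equation}\label{divide}
\lambda_1^m\z_1-\lambda_2^m\z_2=(\gamma-\varrho(\gamma))\,\z_0 .
\end{equation}
The image of $S(\z_0)$ in $\mathcal D^-$ is killed by $\gamma-\varrho(\gamma)$. Hence it equals $b_0\,\tau(\varepsilon^{-1})t^je^-$ for some $b_0\in\K'$, and
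\[
S(\z_0)\equiv b_0\,\tau(\varepsilon^{-1})\,t^j\,\nu_-^{-n}\iota_n(\tilde e)\pmod{\mathcal D^+}.
\]
We apply $T\circ S$ to \eqref{divide} and use \eqref{ext}. This gives
\[
\lambda_1^mA_1-\lambda_2^mA_2=b_0\,\varrho(\gamma)\,T\big(\tau(\varepsilon^{-1})\,t^j\,\nu_-^{-n}\iota_n(\varkappa e^+)\big).
\]
The right-hand side is zero if $j\geq1$.

Let $j=0$. By \eqref{trace} and $\tau(\varepsilon)\tau(\varepsilon^{-1})=\varepsilon(-1)p^m$, the right-hand side is
\[
b_0\,\varepsilon(-\gamma)\,(\nu_+/\nu_-)^m\,\widehat\varkappa(\varepsilon^{-1}).
\]
It remains to find $b_0$. Let $g_0e^-$ be the image in $\D(W_x^-)$ of the $e_1$-coordinate of $\z_0$. Then $(\lambda_1\nu_-)^ng_0(\zeta_n-1)=b_0\tau(\varepsilon^{-1})$, and \eqref{trace} gives
\[
(1-p^{-1})\,b_0=(\lambda_1\nu_-/p)^m\,\widehat g_0(\varepsilon).
\]
By \eqref{divide}, (c) and (d), we have $(\kappa_1(\gamma)-\varepsilon(\gamma))\,\widehat g_0(\kappa_1)=-\lambda_2^m(PH)(\kappa_1)$ for all $\kappa_1\in\W$. Differentiating at $\kappa_1=\varepsilon$, we obtain
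\[
\varepsilon(\gamma)\log(\gamma)\,\widehat g_0(\varepsilon)=(-1)^{k-1}(k-2)!\,\lambda_2^m\,H(\varepsilon).
\]
The proposition follows, with
\[
B=\frac{(-1)^{k-1}(k-2)!\,\varrho(-1)}{(1-p^{-1})\log\gamma}\;H(\varrho)\,\widehat\varkappa(\varrho^{-1}).\qedhere
\]
\end{proof}

\begin{lem}\label{nonzero}
If $k\geq4$, then $L_1(1,\cdot)\neq0$.
\end{lem}

\begin{proof}
Consider the infinitely many critical points $(1,x)$ with $l=2$ and $\phi_2\neq1$. At such a point, $E_{p,1}(2,f,G_x)$ is a non-zero multiple of $(1-(\lambda_1\nu_+)^{-1})(1-\lambda_2\nu_+/p)$. This vanishes for only finitely many $x$. The functional equation relates the primitive $L$-function of $f^0\times G_x^\rho$ at $s=2$ to the dual $L$-function at $s=k-1$. The latter value is non-zero, since $k-1\geq(k+2)/2$ \cite{Sh}.

The series in $\Lambda$ is the primitive $L$-function multiplied by divisors of its Euler polynomials at the primes dividing $M$. Let $V_f$ and $V_{G_x}$ be Deligne's representations. If the Euler polynomial at such a prime vanishes at $s=l$, then a fixed lift of Frobenius has the eigenvalue $1$ on $V_f\otimes V_{G_x}^*(1)$. The value at $1$ of its characteristic polynomial is interpolated by an element of $\Frac\I$. This element is non-zero, because for large $l$ no eigenvalue has complex absolute value $1$. So again only finitely many $x$ are excluded.
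\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm} (2) and (3)]
By Theorem \ref{A}, the function $L_i(1,\cdot)$ has order $\alpha_i$. We use the coordinate $X=\varrho(u)-1=u^{-1}(1+X_2)-1$, which defines the same norms as $X_2$. The point $x$ of Proposition \ref{threeterm} has type $(j,m-1)$. After clearing denominators, that proposition gives the hypothesis of Proposition \ref{residue} with $\nu=\nu_+$. So $L_1(1,\cdot)$ is zero or has exact order $\alpha$. Together with Lemma \ref{nonzero}, this proves (2).

For (3), the inequalities are sufficient by Theorem \ref{A}. Conversely, suppose that $L_1$ has growth $(h_1,h_2)$. Then $L_1(1,\cdot)$ has order $h_2$, so $h_2\geq\alpha$ by (2). The crystalline points are Zariski dense in $\X$, so $L_1(1,x)\neq0$ for one of them. The function $L_1(\cdot,x)$ has order $h_1$, so $h_1\geq2\alpha$ by (1).
\end{proof}

\end{document}
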